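\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Cubic NLS in $L^p$]{Global well-posedness for the 1D cubic nonlinear Schr\"odinger equation in $L^p$, $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the one dimensional cubic nonlinear Schr\"odinger equation, focusing or defocusing, is globally well posed in $L^p$ for every $1<p<\infty$, persistence being understood for the twisted variable $e^{-it\partial_x^2}u(t)$. Local well-posedness was known for $1<p<4$, and global well-posedness for $9/5<p<13/6$. The new range is optimal: norm inflation occurs for $p=1$ and for $p=\infty$. We also find the exact regularity of the flow in the $L^p$-based Sobolev spaces.
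\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the Cauchy problem
\begin{equation}\label{NLS}
iu_t+u_{xx}+\sigma|u|^2u=0,\qquad u|_{t=0}=\phi,\qquad x\in\R,\quad\sigma=\pm1,
\end{equation}
for data in $L^p(\R)$. For $p=2$ it is globally well posed by a theorem of Y.~Tsutsumi \cite{Ts}. For $p\ne2$ the free group $U(t)=e^{it\pa_x^2}$ is unbounded on $L^p$ \cite{Ho}, so $u(t)$ cannot be expected to stay in $L^p$. Zhou \cite{Zh} found that the right quantity to follow is the twisted variable
\[
v(t)=U(-t)u(t),
\]
and he proved local well-posedness in this sense for $1<p<2$. Hyakuna \cite{H2} did the same for $2\le p<4$, the upper limit being that of the Fefferman--Stein estimate used in his proof. By the splitting argument of Vargas and Vega \cite{VV}, he also obtained global well-posedness for $9/5<p<13/6$ \cite{H1,H3}. To our knowledge these are the best results for the spaces $L^p$ themselves. (They are stated for $\sigma=1$.)

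More is known in other scales. The local theory in Fourier--Lebesgue spaces and in the modulation spaces $M^{2,q}$ is due to Gr\"unrock \cite{Gr} and Guo \cite{Guo}. Complete integrability gives global well-posedness in $M^{2,q}$, $2\le q<\infty$ \cite{OW}, and in $H^s$, $s>-1/2$ \cite{HKV}. Slowly decaying data with some smoothness are treated in \cite{DSS,Sc,K1}, and non-decaying data in $M^{\infty,1}$ or its subspaces in \cite{K2,KWXZ}. None of these spaces contains $L^p$ when $p>2$. When $1<p<2$ we have $L^p\subset M^{2,p'}$, so \cite{OW} provides a global solution, but it does not show that $v(t)$ stays in $L^p$.

Here we settle the question for all $1\le p\le\infty$. We write $p'$ for the conjugate exponent, $\jb{x}=(1+x^2)^{1/2}$, and $\hat f(\xi)=\F f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. The constants $c,C$, and those implicit in $\lesssim$, may depend on the Lebesgue exponents. For $\phi\in\Sch(\R)$, problem \eqref{NLS} has a unique solution in $C^\infty(\R;\Sch(\R))$, which we call the classical solution. By the symmetry $u\mapsto\overline{u(-t)}$ it is enough to consider $t\ge0$. The following is the global form of the notion used in \cite{Zh,H2}.

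\begin{defn}\label{def}
Problem \eqref{NLS} is globally well posed in $L^p$ if for every $T>0$ there is a Banach space $X\hookrightarrow C([0,T];L^p)$ with these properties. Each $\phi\in L^p$ gives rise to a unique solution with $v\in X$, this solution is the classical one when $\phi\in\Sch$, and $\phi\mapsto v$ is locally Lipschitz from $L^p$ to $X$.
\end{defn}

\begin{thm}\label{main}
Let $1<p<\infty$ and $\sigma=\pm1$. Then \eqref{NLS} is globally well posed in $L^p(\R)$.
\end{thm}

At the two remaining exponents the solution map is not even continuous at the origin, however short the time interval.

\begin{thm}\label{ill}
Let $p=1$ or $p=\infty$, and $\sigma=\pm1$. For every $\varepsilon>0$ there are $\phi\in\Sch(\R)$ and $t\in(0,\varepsilon)$ such that the classical solution satisfies
\[
\|\phi\|_{L^p}<\varepsilon,\qquad \|U(-t)u(t)\|_{L^p}>\varepsilon^{-1}.
\]
\end{thm}

Theorem \ref{main} is proved in the precise form below. The space $X^p(T)$ is defined at the end of this section. The Duhamel integral is defined on $X^p(T)$ in Section \ref{ssNL}, by carrying out the time integration first.

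\begin{prop}\label{precise}
Let $1<p<\infty$ and $M,T>0$. For every $\phi\in L^p$ the equation
\begin{equation}\label{IE}
v(t)=\phi+i\sigma\int_0^tU(-s)\big[|U(s)v(s)|^2U(s)v(s)\big]ds
\end{equation}
has exactly one solution in $X^p(T)$. It corresponds to the classical solution if $\phi\in\Sch$. If $\phi,\tilde\phi$ lie in the ball $\mathscr B^p_M=\{\|\phi\|_{L^p}\le M\}$, then
\begin{equation}\label{Lip}
\|v-\tilde v\|_{X^p(T)}\le C_{M,T}\|\phi-\tilde\phi\|_{L^p}.
\end{equation}
\end{prop}

Since $\Sch$ is dense in $L^p$, any continuous extension of the classical flow agrees with this one. In particular the local solutions of \cite{Zh,H2} are global. We also determine the regularity of $u$ itself in the Bessel potential spaces $H^{s,p}$. In \cite{H2} the positive statement was shown for $2\le p<4$ and the negative one for $2<p\le3$, locally in time and without the endpoint value of $s$.

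\begin{cor}\label{reg}
Let $1<p<\infty$ and $M,T>0$. The map $\phi\mapsto u$ is Lipschitz from $\mathscr B_M^p$ to $C([0,T];H^{s,p})$ if and only if $s\le-|1-2/p|$.
\end{cor}

\begin{rem}
The proof of Theorem \ref{main} has two ingredients.

The first is a trilinear estimate in which only one factor is measured in $L^p$, and the other two in a much weaker norm. It follows from Schur's test, and no Strichartz estimate is used. The function spaces are a variant of Fourier restriction norm spaces (compare \cite{Gr}), taken in the variable $1/t$.

The second is an a priori bound for the weaker norm. The pseudo-conformal transformation turns \eqref{NLS} into an equation with a time dependent coefficient, as in \cite{HN,BV}. That equation is the integrable one plus a linear damping term. We show that the determinant of Killip, Vi\c san and Zhang \cite{KVZ}, divided by $t$, is conserved up to quartic terms. We then sum over translates in the manner of Oh and Wang \cite{OW}.

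Theorem \ref{ill} exploits the logarithmic phases known from \cite{HN,BV}. For $p=\infty$ we use multiphase geometric optics in the Wiener algebra, as in \cite{CDS}.
\end{rem}

We close the introduction with the function spaces. The amalgam space $W^q$ has the norm
\[
\|f\|_{W^q}=\big\|\,\|f\|_{L^2([n,n+1])}\big\|_{\ell^q_n(\Z)}.
\]
Translations and the reflection are uniformly bounded on $W^q$. For $q\ge2$ we have $L^q\hookrightarrow W^q$, and $L^p\hookrightarrow L^1+W^q$ if $1\le p\le q$. Below, the letter $E$ stands for a space $L^r$ or $W^q$ with finite exponent, or for a sum of two such spaces.

\begin{defn}
(i) For a compact interval $J$, the space $A(J;E)$ consists of the functions
\[
F(\tau)=\int_\R e^{-i\tau\omega}f(\omega)\,d\omega\quad(\tau\in J),\qquad f\in L^1(\R;E).
\]
The norm of $F$ is the infimum of $\|f\|_{L^1(\R;E)}$ over all such representations.

(ii) For a function $v$ on $[0,T]$ put $V(\tau)=v(1/(2\tau))$. The space $X^p(T)$ consists of those $v\in C([0,T];L^p)$ for which
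\[
\|v\|_{X^p(T)}=\sup_{b\ge1/(2T)}\|V\|_{A([b,2b];L^p)}<\infty.
\]
\end{defn}

These are Banach spaces, embedded in $C(J;E)$ and $C([0,T];L^p)$ respectively. The norm of $A(J;E)$ increases with $J$. We use three elementary facts.
\begin{itemize}
\item[(A1)] $\|F\|_{A(J;E)}\le C\sum_{k=0}^2|J|^k\sup_J\|\pa_\tau^kF\|_E$. (Rescale and take a compactly supported $C^2$ extension.) Hence time independent functions and classical solutions lie in $X^p(T)$.
\item[(A2)] If $J\subset[\tau_*,\infty)$ with $\tau_*>0$, then $\|\tau^{-1}F\|_{A(J;E)}\le C\tau_*^{-1}\|F\|_{A(J;E)}$. (Rescale to $\tau_*=1$, extend $\tau^{-1}$ to an element of $H^1(\R)$, and use $H^1\subset\F L^1$.)
\item[(A3)] If the relative interiors of finitely many subintervals $J_i$ cover $J$, then $\|F\|_{A(J;E)}\le C\sum_i\|F\|_{A(J_i;E)}$, with $C$ depending only on the covering. (Use a smooth partition of unity.)
\end{itemize}

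\section{Key lemmata}
\subsection{The equation for the twisted variable}
For $f_j\in\Sch$ and $\tau\in\R$ put
\[
\NN_\tau(f_1,f_2,f_3)(x)=\iint e^{-i\tau yz}f_1(x+y)\overline{f_2(x+y+z)}f_3(x+z)\,dy\,dz.
\]
The next formulas are well known; see \cite{HN,Zh}.

\begin{lem}\label{fact}
Let $\Phi=U(-t)[U(t)f_1\,\overline{U(t)f_2}\,U(t)f_3]$. Then
\[
\Phi=\frac1{4\pi t}\NN_{1/(2t)}(f_1,f_2,f_3)\quad(t>0),\qquad
\hat\Phi=\frac1{2\pi}\NN_{-2t}(\hat f_1,\hat f_2,\hat f_3)\quad(t\in\R).
\]
\end{lem}
\begin{proof}
Let $M_t=e^{ix^2/4t}$. From $U(t)f(x)=(2it)^{-1/2}e^{ix^2/4t}(\F M_tf)(x/2t)$ we get
\begin{equation}\label{MDFM}
\Phi=\frac1{2t}M_t^{-1}\F^{-1}\big[\F M_tf_1\,\overline{\F M_tf_2}\,\F M_tf_3\big].
\end{equation}
Both formulas now follow from the convolution theorem and the identity $(x+y)^2-(x+y+z)^2+(x+z)^2-x^2=-2yz$.
\end{proof}

Thus a classical solution of \eqref{NLS} yields two solutions of
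\begin{equation}\label{model}
\pa_\tau F=-\frac{i\sigma}{4\pi}\,g(\tau)\,\NN_\tau(F,F,F).
\end{equation}
One is $F(\tau)=V(\tau)=v(1/(2\tau))$, with $g(\tau)=1/\tau$. The other is $F(\tau)=\hat v(-\tau/2)$, with $g=1$.

\subsection{Estimates for a positive trilinear operator}
For $G\subset\R^2$ and $a\in\R$ let
\[
N^G_a(x)=\iint_{G\cap\{a\le yz<a+1\}}|f_1(x+y)f_2(x+y+z)f_3(x+z)|\,dy\,dz,
\]
and for $0<\theta<1$ let
\[
[f_1,f_2,f_3]^G_E=\sup_{a\in\R}\sum_{n\in\Z}\jb{n}^{-\theta}\|N^G_{a+n}\|_E.
\]
We omit $G$ when $G=\R^2$. The plane is divided into
\[
G_1=\{|z|>2|y|\},\qquad G_2=\{|z|/2\le|y|\le2|z|\},\qquad G_3=\{|y|>2|z|\}.
\]

\begin{lem}\label{tame}
Let $1<r<\infty$, $2\le q<\infty$, $1-\frac1{qr}<\theta<1$ and $Z=L^1+W^q$. Then
\[
[f_1,f_2,f_3]^{G_j}_{L^r}\lesssim\|f_j\|_{L^r}\prod_{k\ne j}\|f_k\|_Z,\qquad j=1,2,3.
\]
\end{lem}
\begin{proof}
We may assume that all functions are nonnegative. Choose $\theta_0$ with $r(1-\theta)<1-\theta_0<1/q$, and put $\varrho_a(\omega)=\jb{\omega-a}^{-\theta_0}$. We first show that, uniformly in $a$,
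\begin{equation}\label{bil}
\iint_{G_3}\varrho_a(yz)f(y)\tilde f(y+z)\,dy\,dz+\iint_{G_2}\varrho_a(yz)f(y)\tilde f(z)\,dy\,dz\lesssim\|f\|_Z\|\tilde f\|_Z.
\end{equation}
Write either integral as $\iint K(y,\eta)f(y)\tilde f(\eta)\,dy\,d\eta$, where $\eta=y+z$ or $\eta=z$. Since $0\le K\le1$, it is at most $\|f\|_{L^1}\|\tilde f\|_{L^1}$.

For $R=1,2,4,\dots$ let $K_R$ be the part of $K$ where $R<|y|\le2R$. On its support we have $|\eta|\le4R$ and $|yz|\le8R^2$. As a function of $(y,\eta)$, the product $yz$ is at most two-to-one in each variable, and on this support both of its partial derivatives have modulus at least $R/2$. Hence
\[
\sup_y\int K_R\,d\eta+\sup_\eta\int K_R\,dy\lesssim R^{-1}\int_{|\omega|\le8R^2}\varrho_a(\omega)\,d\omega\lesssim R^{1-2\theta_0}.
\]
The part of $K$ where $|y|\le1$ trivially satisfies this with $R=1$. We also have $\|f\|_{L^2([-4R,4R])}\lesssim R^{1/2-1/q}\|f\|_{W^q}$. By Schur's test, $K_R$ contributes
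\[
\lesssim R^{2(1-\theta_0-1/q)}\|f\|_{W^q}\|\tilde f\|_{W^q}.
\]
By the Cauchy--Schwarz inequality and $K_R^2\le K_R$, it also contributes
\[
\lesssim R^{1-\theta_0-1/q}\|f\|_{L^1}\|\tilde f\|_{W^q},
\]
and the same holds with $f$ and $\tilde f$ exchanged. These bounds are summable in $R$, and \eqref{bil} follows.

Now let $j=3$ and $B=\|f_1\|_Z\|f_2\|_Z$. We apply H\"older's inequality, and then \eqref{bil} with $a+n$ in place of $a$, to get
\[
N^{G_3}_{a+n}(x)^r\lesssim B^{r-1}\iint_{G_3\cap\{a+n\le yz<a+n+1\}}f_1(x+y)f_2(x+y+z)f_3(x+z)^r\,dy\,dz.
\]
Multiply by $\jb n^{-\theta_0}$, sum over $n$, and integrate in $x$. With $x'=x+z$ this gives
\begin{align*}
\sum_n\jb n^{-\theta_0}\|N^{G_3}_{a+n}\|_{L^r}^r
&\lesssim B^{r-1}\int f_3(x')^r\iint_{G_3}\varrho_a(yz)f_1(x'+y-z)f_2(x'+y)\,dy\,dz\,dx'\\
&\lesssim B^r\|f_3\|_{L^r}^r.
\end{align*}
In the last step we replaced $(z,a)$ by $(-z,-a)$ and used \eqref{bil} again. Since $(\theta-\theta_0/r)r'>1$, H\"older's inequality in $n$ completes the case $j=3$.

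The case $j=1$ is symmetric. For $j=2$ we argue in the same way with $x'=x+y+z$. The two bilinear integrands are then $f_1(x+y)f_3(x+z)$ and $f_1(x'-z)f_3(x'-y)$, and both are covered by the second term in \eqref{bil}.
\end{proof}

\begin{lem}\label{amal}
Let $2\le q<\infty$ and $1-\frac1{2q}<\theta<1$. Then
\begin{align}
[f_1,f_2,f_3]_{W^q}&\lesssim\|f_1\|_{W^q}\|f_2\|_{W^q}\|f_3\|_{W^q},\label{am1}\\
[f_1,f_2,f_3]_{L^2}&\lesssim\|f_j\|_{L^2}\prod_{k\ne j}\|f_k\|_{W^q},\qquad j=1,2,3.\label{am2}
\end{align}
\end{lem}
\begin{proof}
Assume $f_j\ge0$. By symmetry it suffices to treat $G=\{|z|\le|y|\}$. Then $N^G_a=\int_a^{a+1}N(\omega,\cdot)\,d\omega$, where
\[
N(\omega,x)=\int_{|y|\ge|\omega|^{1/2}}f_1(x+y)f_2(x+y+\omega/y)f_3(x+\omega/y)\frac{dy}{|y|}.
\]
Fix $\omega\ne0$. We test $N(\omega,\cdot)$ against $f_0\ge0$, of norm one in $W^{q'}$ for \eqref{am1} and in $L^2$ for \eqref{am2}. Put $b_k(n)=\|f_k\|_{L^2([n-4,n+4])}$ for $0\le k\le3$.

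For $m\in\Z$ let $S_m$ be the interval $[m,m+1)\cap\{|y|\ge|\omega|^{1/2}\}$. On $S_m$ the function $\omega/y$ is $1$-Lipschitz, so it stays within distance $1$ of some integer $d_m$. On $[n,n+1)\times S_m$ we apply the Cauchy--Schwarz inequality to $f_0f_1$ and $f_2f_3$. The change of variable $x\mapsto x+\omega/y$ preserves $dx\,dy$, so we obtain
\[
\int f_0N(\omega,\cdot)\,dx\le\sum_m\frac{\Gamma(m)}{\max(|\omega|^{1/2},|m|-1)},\qquad \Gamma(m)=\sum_n\Pi_m(n)\Pi'_m(n+d_m),
\]
where $\Pi_m(n)=b_0(n)b_1(n+m)$ and $\Pi'_m(n)=b_3(n)b_2(n+m)$.

We claim that $\|\Gamma\|_{\ell^q}$ is bounded by the right side of the estimate in question. For \eqref{am1}, and for \eqref{am2} with $j=1$, we use $\Gamma(m)\le\|\Pi_m\|_{\ell^{q'}}\|\Pi'_m\|_{\ell^q}$. Here
\[
\sum_m\|\Pi'_m\|^q_{\ell^q}=\|b_2\|_{\ell^q}^q\|b_3\|_{\ell^q}^q,\qquad
\|\Pi_m\|_{\ell^{q'}}\le\min\big(\|b_0\|_{\ell^{q'}}\|b_1\|_{\ell^q},\ \|b_0\|_{\ell^2}\|b_1\|_{\ell^2}\big).
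\]
For \eqref{am2} with $j=2,3$ we use $\Gamma(m)\le\|\Pi_m\|_{\ell^2}\|\Pi'_m\|_{\ell^2}$. Here $\|\Pi'_m\|_{\ell^2}\le\|b_j\|_{\ell^2}\|b_{5-j}\|_{\ell^q}$, and Minkowski's inequality gives $\big\|\|\Pi_m\|_{\ell^2}\big\|_{\ell^q_m}\le\|b_0\|_{\ell^2}\|b_1\|_{\ell^q}$. This proves the claim.

The $\ell^{q'}_m$ norm of $\max(|\omega|^{1/2},|m|-1)^{-1}$ is $\lesssim|\omega|^{-1/2}+|\omega|^{-1/(2q)}$. Integrating in $\omega$, we find that the norm of $N_a^G$ is $\lesssim\jb a^{-1/(2q)}$ times the right side. Finally $\sup_a\sum_n\jb n^{-\theta}\jb{a+n}^{-1/(2q)}<\infty$, because $\theta+\frac1{2q}>1$.
\end{proof}

These lemmas are applied to finitely many exponents, and we fix one $\theta<1$ that serves for all of them.

\subsection{A priori bounds}
We quote two results. For $\kappa>0$ put
\[
P_\kappa(\xi)=\frac{2\kappa}{4\kappa^2+\xi^2},\qquad R_\kappa(\xi)=\frac{\log(4+\xi^2/\kappa^2)}{\sqrt{4\kappa^2+\xi^2}}.
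\]
For $\psi\in\Sch$ and $k\ge1$ put
\[
\alpha_k(\psi)=\operatorname{Re}\operatorname{tr}\Big\{\big[(\kappa-\pa_x)^{-\frac12}\psi(\kappa+\pa_x)^{-1}\bar\psi(\kappa-\pa_x)^{-\frac12}\big]^k\Big\}.
\]

\begin{lem}[{\cite[Lemmas 4.1, 4.2 and Proposition 4.3]{KVZ}}]\label{KVZ}
There is an absolute constant $C_0$ such that the following holds with $\HH(\psi)=C_0\int R_\kappa|\hat\psi|^2d\xi$. The Hilbert--Schmidt norm of $(\kappa-\pa_x)^{-1/2}\psi(\kappa+\pa_x)^{-1/2}$ is at most $\HH(\psi)^{1/2}$. Moreover $\alpha_1(\psi)=\int P_\kappa|\hat\psi|^2d\xi$, and
\[
\alpha(\psi)=\sum_{k\ge1}\frac{\sigma^{k-1}}k\alpha_k(\psi)
\]
is constant along Schwartz solutions of $i\psi_s+\psi_{xx}+2\sigma|\psi|^2\psi=0$ as long as $\HH(\psi)<1$.
\end{lem}

Consequently $\alpha_k$ comes from a real $2k$-linear form of norm at most one with respect to the norm $\HH^{1/2}$. In particular $|\alpha_k|\le\HH^k$, and $\alpha$ is continuously differentiable on $\{\HH<1\}$. Differentiating along the solution that starts from $\psi$, we obtain
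\begin{equation}\label{cons}
\alpha'(\psi)\big[i\psi_{xx}+2i\sigma|\psi|^2\psi\big]=0\qquad(\psi\in\Sch,\ \HH(\psi)<1).
\end{equation}

\begin{lem}[{\cite[Theorem 1.4]{OW}}]\label{OW}
For $2\le q<\infty$, classical solutions of \eqref{NLS} satisfy
\[
\sup_t\|\hat v(t)\|_{W^q}=\sup_t\|\hat u(t)\|_{W^q}\lesssim(1+\|\hat\phi\|_{W^q})^{\frac q2-1}\|\hat\phi\|_{W^q}.
\]
\end{lem}

Our bound is the counterpart of this one in physical space.

\begin{prop}\label{apriori}
For $2\le q<\infty$ and $T>0$, classical solutions of \eqref{NLS} satisfy
\[
\sup_{0\le t\le T}\|v(t)\|_{W^q}\lesssim\big(1+T\|\phi\|_{W^q}^2\big)^{q/4}\|\phi\|_{W^q}.
\]
\end{prop}
\begin{proof}
Assume $\phi\neq0$, and fix $\kappa\ge1$ and $x_0\in\R$. For $t>0$ put $s=-1/(4t)$, and define $w$ by
\[
\hat w(s,\xi)=e^{-is\xi^2}v(t,x_0+\xi).
\]
We have $dt/ds=4t^2$, and $\NN_\tau$ commutes with translations. The two formulas of Lemma \ref{fact} therefore show that $iw_s+w_{xx}+2\sigma t|w|^2w=0$. So $\psi=\sqrt t\,w$ satisfies
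\[
\psi_s=i\psi_{xx}+2i\sigma|\psi|^2\psi+\frac1{2t}\frac{dt}{ds}\,\psi.
\]
Note that $\alpha_1(w)=(P_\kappa*|v(t)|^2)(x_0)$ and $\HH(w)=H(t,x_0)$, where $H(t)=C_0R_\kappa*|v(t)|^2$.

Suppose that $t\|H(t)\|_{L^\infty}\le1/2$ for $0\le t\le t_1$. By \eqref{cons} and the homogeneity of $\alpha_k$, we have on $(0,t_1]$
\[
\frac d{dt}\alpha(\psi)=\frac1{2t}\alpha'(\psi)[\psi]=\sum_{k\ge1}\sigma^{k-1}t^{k-1}\alpha_k(w).
\]
After division by $t$ the quadratic term cancels:
\[
\frac d{dt}\frac{\alpha(\psi)}t=\sum_{k\ge2}\sigma^{k-1}\Big(1-\frac1k\Big)t^{k-2}\alpha_k(w).
\]
The right side is at most $2H^2$ in modulus. Also $|t^{-1}\alpha(\psi)-\alpha_1(w)|\le tH^2$, so $t^{-1}\alpha(\psi)\to(P_\kappa*|\phi|^2)(x_0)$ as $t\to0$. Since $x_0$ is arbitrary, we obtain the pointwise bound
\begin{equation}\label{almost}
P_\kappa*|v(t)|^2\le P_\kappa*|\phi|^2+tH(t)^2+2\int_0^tH(t')^2dt',\qquad 0\le t\le t_1.
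\end{equation}

Let $Q(t)=\|P_\kappa*|v(t)|^2\|_{L^{q/2}}$, which is a continuous function of $t$. Since $\kappa\ge1$, we have $P_\kappa\gtrsim\kappa^{-1}$ on $[-1,1]$ and $\sum_n\sup_{|\xi-n|\le2}P_\kappa(\xi)\lesssim1$. Hence
\begin{equation}\label{Qeq}
\kappa^{-1}\|v(t)\|_{W^q}^2\lesssim Q(t)\lesssim\|v(t)\|_{W^q}^2.
\end{equation}
By scaling, $R_\kappa\lesssim R_\kappa*P_\kappa$ and $\|R_\kappa\|_{L^r}=C_r\kappa^{-1/r'}$ for $1<r\le\infty$. Young's inequality with $r'=q/2$ and with $r'=q$ gives
\[
\|H(t)\|_{L^\infty}\lesssim\kappa^{-2/q}Q(t),\qquad\|H(t)^2\|_{L^{q/2}}\lesssim\kappa^{-2/q}Q(t)^2.
\]
Put $Q^*(t_1)=\sup_{[0,t_1]}Q$ for $t_1\le T$. Taking the $L^{q/2}$ norm in \eqref{almost}, we find a constant $C_1$ such that
\[
C_1T\kappa^{-2/q}Q^*(t_1)\le\tfrac12\quad\Longrightarrow\quad Q^*(t_1)\le Q(0)+C_1T\kappa^{-2/q}Q^*(t_1)^2.
\]
Choose $\kappa=(1+C_2T\|\phi\|_{W^q}^2)^{q/2}$, with $C_2$ so large that $C_1T\kappa^{-2/q}Q(0)\le1/8$. Then $Q^*(t_1)\le2Q(0)$ implies $Q^*(t_1)\le\frac32Q(0)$. By continuity $Q^*(T)\le2Q(0)$, and \eqref{Qeq} finishes the proof.
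\end{proof}

\section{Proof of the well-posedness results}
\subsection{Non-linear estimates}\label{ssNL}
For $G\subset\R^2$ define
\begin{multline*}
\DD^G_{\tau_0}(F_1,F_2,F_3)(\tau,x)\\
=\iint_G\Big(\int_{\tau_0}^\tau e^{-isyz}F_1(s,x+y)\overline{F_2(s,x+y+z)}F_3(s,x+z)\,ds\Big)dy\,dz.
\end{multline*}
This expression is additive in $G$ and in the interval of integration. If the $F_j$ are continuous with values in $\Sch$, then $\DD_{\tau_0}=\DD_{\tau_0}^{\R^2}$ equals $\int_{\tau_0}^\tau\NN_s(F_1,F_2,F_3)\,ds$.

\begin{prop}\label{transfer}
Suppose that $[f_1,f_2,f_3]_E^G\lesssim\prod_j\|f_j\|_{E_j}$. Let $|J|\le1$, $\tau_0\in J$ and $F_j\in A(J;E_j)$. Then for $\tau\in J$ the outer integral above converges absolutely for almost every $x$, and
\[
\|\DD^G_{\tau_0}(F_1,F_2,F_3)\|_{A(J;E)}\lesssim|J|^{1-\theta}\prod_{j=1}^3\|F_j\|_{A(J;E_j)}.
\]
\end{prop}
\begin{proof}
Let $h=|J|$, and choose $\rho\in\Sch$ with $\int e^{-i\tau\omega}\rho(\omega)d\omega=1$ for $|\tau|\le1$. For $\tau\in J$ and $\lambda\in\R$,
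\[
\int_{\tau_0}^\tau e^{-is\lambda}ds=\int e^{-i\tau\omega}m(\omega,\lambda)\,d\omega,\qquad
m(\omega,\lambda)=he^{i\tau_0(\omega-\lambda)}\frac{\rho(h\omega)-\rho(h(\omega-\lambda))}{i\lambda}.
\]
Put $\mu(\omega)=h\jb{h\omega}^{-2}$, so that $\int\mu=\pi$. For $n\le\lambda<n+1$ we have
\[
|m(\omega,\lambda)|\lesssim\frac h{\jb{h\lambda}}\big(\mu(\omega)+\mu(\omega-\lambda)\big)\lesssim h^{1-\theta}\jb n^{-\theta}\big(\mu(\omega)+\mu(\omega-n)\big).
\]
Write $F_j(\tau)=\int e^{-i\tau\omega_j}f_j(\omega_j)d\omega_j$, and put $a=-\omega_1+\omega_2-\omega_3$. Then $\DD^G_{\tau_0}(\tau)=\int e^{-i\tau\omega}d(\omega)\,d\omega$ on $J$, where
\begin{multline*}
d(\omega,x)=\int_{\R^3}\iint_G m(\omega,yz-a)\\
\times f_1(\omega_1,x+y)\overline{f_2(\omega_2,x+y+z)}f_3(\omega_3,x+z)\,dy\,dz\,d\omega_1d\omega_2d\omega_3.
\end{multline*}
Take absolute values inside and split according to $n\le yz-a<n+1$. Minkowski's inequality gives
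\[
\int\|d(\omega)\|_E\,d\omega\lesssim h^{1-\theta}\int_{\R^3}\prod_{j=1}^3\|f_j(\omega_j)\|_{E_j}\,d\omega_1d\omega_2d\omega_3.
\]
Since this bound holds for the integral of absolute values, it also justifies the use of Fubini's theorem and gives the asserted convergence.
\end{proof}

By Lemmas \ref{tame} and \ref{amal}, the hypothesis holds with $G=\R^2$ and $E_1=E_2=E_3=E$ for each of the spaces
\begin{equation}\label{spaces}
L^p\ \ (1<p<\infty),\qquad W^q\ \ (2\le q<\infty),\qquad L^r+L^2\ \ (1<r<2).
\end{equation}
For $L^p$ we take $q=\max(p,2)$ in Lemma \ref{tame}. For $L^r+L^2$ we take $q=2$ and, on $G_j$, split $f_j$ into its two components.

A solution of \eqref{model} on $J$ will mean a function $F\in A(J;E)$ with
\begin{equation}\label{modelint}
F=F(\tau_0)-\frac{i\sigma}{4\pi}\DD_{\tau_0}(gF,F,F)
\end{equation}
for one, and hence every, $\tau_0\in J$.

\begin{lem}\label{short}
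Let $E$ be one of the spaces \eqref{spaces}. Let $g=1$, or let $g=1/\tau$ and $J\subset[\tau_*,\infty)$ with $\tau_*>0$. Let $F,\tilde F\in A(J;E)$ solve \eqref{model}, and let $\tau_0\in J$.
\begin{enumerate}
\item If $F(\tau_0)=\tilde F(\tau_0)$, then $F=\tilde F$.
\item For $K>0$ there is $h>0$, depending only on $E,K,\tau_*$, such that if $|J|\le h$ and $\|F(\tau_0)\|_E,\|\tilde F(\tau_0)\|_E\le K$, then
\[
\|F\|_{A(J;E)}\lesssim K,\qquad\|F-\tilde F\|_{A(J;E)}\lesssim\|F(\tau_0)-\tilde F(\tau_0)\|_E.
\]
\end{enumerate}
\end{lem}
\begin{proof}
On a subinterval $J'\ni\tau_0$ of length at most one, Proposition \ref{transfer}, (A1) and (A2) give, in the norm of $A(J';E)$,
\[
\|F-\tilde F\|\le C\|F(\tau_0)-\tilde F(\tau_0)\|_E+C_{\tau_*}|J'|^{1-\theta}\big(\|F\|+\|\tilde F\|\big)^2\|F-\tilde F\|.
\]
Applying this on successive short intervals proves (1). For small $h$, the same estimates show that the right side of \eqref{modelint} is a contraction on a ball of radius $CK$ in $A(J;E)$. By (1) its fixed point is $F$, and the same applies to $\tilde F$. This gives (2).
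\end{proof}

We can now define the Duhamel integral. For $v_j\in X^p(T)$ and $g=1/\tau$ put
\[
\II(v_1,v_2,v_3)(t)=-\frac1{4\pi}\lim_{\tau_0\to\infty}\DD_{\tau_0}(gV_1,V_2,V_3)\Big(\frac1{2t}\Big)\quad(0<t\le T),
\]
and $\II(v_1,v_2,v_3)(0)=0$. If the $v_j$ are continuous with values in $\Sch$, Lemma \ref{fact} shows that this equals $\int_0^tU(-s)[U(s)v_1\overline{U(s)v_2}U(s)v_3]ds$. Equation \eqref{IE} is understood as $v=\phi+i\sigma\II(v,v,v)$.

\begin{prop}\label{tri}
Let $1<p<\infty$ and $T>0$. The limit above exists in $L^p$, and
\[
\|\II(v_1,v_2,v_3)\|_{X^p(T)}\lesssim T^{1/p'}\prod_{j=1}^3\|v_j\|_{X^p(T)}.
\]
\end{prop}
\begin{proof}
For $b>0$ let $(S_bV)(\tau,x)=V(b\tau,x/\sqrt b)$. Then
\[
\|S_bV\|_{A([1,2];L^p)}=b^{\frac1{2p}}\|V\|_{A([b,2b];L^p)}
\]
and $S_b\DD_{2b}(gV_1,V_2,V_3)=b^{-1}\DD_2(gS_bV_1,S_bV_2,S_bV_3)$. Proposition \ref{transfer} on $[1,2]$ therefore gives
\[
\|\DD_{2b}(gV_1,V_2,V_3)\|_{A([b,2b];L^p)}\lesssim b^{-1/p'}\prod_j\|v_j\|_{X^p(T)},\qquad b\ge\frac1{2T}.
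\]
These bounds are summable over the intervals $[2^kb,2^{k+1}b]$, so the limit exists. On $[b,2b]$ the limit is $\DD_{2b}(gV_1,V_2,V_3)$ plus a function independent of $\tau$. The latter is the sum of the contributions of $k\ge1$, so by (A1) it obeys the same bound. This proves the estimate. It also shows that $\|\II(t)\|_{L^p}=O(t^{1/p'})$, which gives continuity at $t=0$.
\end{proof}

\subsection{Proof of Proposition \ref{precise}}
\emph{Step 1: local theory and uniqueness.}
By Proposition \ref{tri}, for $\phi\in\mathscr B_M^p$ the map $v\mapsto\phi+i\sigma\II(v,v,v)$ is a contraction on a ball of radius $CM$ in $X^p(T_0)$, where
\[
T_0=cM^{-2p'}.
\]
Its fixed points satisfy \eqref{Lip} on $[0,T_0]$.

Let $T$ be arbitrary, and consider two solutions in $X^p(T)$ with the same data. By Proposition \ref{tri} they agree on some interval $[0,T']$. The corresponding functions $V$ solve \eqref{model} with $g=1/\tau$ on every $[b,2b]$, $b\ge1/(2T)$. By Lemma \ref{short}(1) the solutions agree on $[0,T]$. In particular, for $\phi\in\Sch$ the fixed point is the classical solution.

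From now on $T>T_0$. In Steps 2 and 3 we consider the classical solution with data $\phi\in\Sch\cap\mathscr B_M^p$. There all norms are finite by (A1).

\smallskip
\emph{Step 2: a bound in a weaker space.}
Put $E=W^p$ if $p\ge2$. Put $E=L^r+L^2$ with $r=(1+p)/2$ if $p<2$. We claim that
\begin{equation}\label{weak}
\sup_{0\le t\le T}\|v(t)\|_E\le K,
\end{equation}
where $K$ depends only on $p,M,T$. For $p\ge2$ this follows from Proposition \ref{apriori}.

Let $p<2$. Take a smooth function $0\le\chi\le1$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[4,\infty)$. For $\lambda>0$ put $\phi_1=\chi(|\phi|^2/\lambda^2)\phi\in\Sch$. Then
\[
\|\phi_1\|_{L^p}\le M,\qquad\|\phi_1\|_{L^r}^r\le\lambda^{r-p}M^p,\qquad\|\phi-\phi_1\|_{L^2}^2\le(2\lambda)^{2-p}M^p.
\]
Choose $\lambda$, depending on $M$ and $T$, so large that Step 1 with exponent $r$ applies to $\phi_1$ on all of $[0,T]$. The twisted solution $v_1$ with data $\phi_1$ then satisfies $\sup_{[0,T]}\|v_1(t)\|_{L^r}\le C_{M,T}$.

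It remains to bound $v-v_1$ in $L^2$. The functions $F(\tau)=\hat v(-\tau/2)$ and $F_1(\tau)=\hat v_1(-\tau/2)$ solve \eqref{model} with $g=1$. By the Hausdorff--Young inequality and Lemma \ref{OW}, their $W^{p'}$ norms are at most $C_M$ for all $\tau$. By Lemma \ref{short}(2), their norms in $A(J;W^{p'})$ are at most $C_M$ whenever $|J|$ is small in terms of $M$. We write the difference of the nonlinear terms as three trilinear terms, each with one factor $F-F_1$. Then \eqref{am2} and Proposition \ref{transfer} give
\[
\|F-F_1\|_{A(J;L^2)}\le C\|(F-F_1)(\tau_0)\|_{L^2}+C_M|J|^{1-\theta}\|F-F_1\|_{A(J;L^2)}.
\]
For $|J|$ small in terms of $M$ the last term is absorbed. Iterating from $\tau=0$ to $\tau=-2T$, we get $\sup_{[0,T]}\|v-v_1\|_{L^2}\le C_{M,T}$. This proves \eqref{weak}.

\smallskip
\emph{Step 3: the bound in $L^p$.}
Let $I=[1/(2T),1/T_0]$. By \eqref{weak} and Lemma \ref{short}(2), we have $\|V\|_{A(J;E)}\lesssim K$ for every $J\subset I$ whose length is small in terms of $K$ and $T$. Note that $E\hookrightarrow L^1+W^q$ with $q=\max(p,2)$.

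In \eqref{modelint} we split $\DD_{\tau_0}=\sum_{j=1}^3\DD_{\tau_0}^{G_j}$. To the $j$-th term we apply Lemma \ref{tame} and Proposition \ref{transfer}, with the $j$-th factor in $A(J;L^p)$ and the other two in $A(J;E)$. This gives
\[
\|V\|_{A(J;L^p)}\le C\|V(\tau_0)\|_{L^p}+CTK^2|J|^{1-\theta}\|V\|_{A(J;L^p)}.
\]
The inequality is linear in the $L^p$ norms. So $\|V\|_{A(J;L^p)}\le2C\|V(\tau_0)\|_{L^p}$ on intervals whose length depends only on $M$ and $T$. At the right end of $I$ we have $\|V\|_{L^p}\lesssim M$ by Step 1. After finitely many iterations we conclude that
\begin{equation}\label{strong}
\sup_{0\le t\le T}\|v(t)\|_{L^p}\le C_{M,T}.
\end{equation}

\emph{Step 4: conclusion.}
Let $\phi,\tilde\phi\in\Sch\cap\mathscr B_M^p$. By \eqref{strong}, Lemma \ref{short}(2) applies with the space $L^p$ on subintervals of $I$ whose length depends only on $M$ and $T$. We cover $I$ by overlapping intervals of this kind and iterate from the right end. With Step 1 and (A3) we obtain
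\[
\|v-\tilde v\|_{X^p(T)}\le\|v-\tilde v\|_{X^p(T_0)}+\|V-\tilde V\|_{A(I;L^p)}\le C_{M,T}\|\phi-\tilde\phi\|_{L^p}.
\]
Now let $\phi\in\mathscr B_M^p$ be arbitrary, and approximate it in $L^p$ by elements of $\Sch\cap\mathscr B_M^p$. The classical solutions form a Cauchy sequence in $X^p(T)$. By Proposition \ref{tri} the limit solves \eqref{IE}, and \eqref{Lip} passes to the limit. This proves Proposition \ref{precise}, and with it Theorem \ref{main}. \qed

\section{Proof of the ill-posedness and regularity results}
\subsection{Proof of Theorem \ref{ill} for $p=\infty$}
We superpose chirps that focus at different points at time $\varepsilon$. They almost cancel initially, and the nonlinearity brings them into phase.

For $0\le t<\varepsilon$ put $\gamma=1-t/\varepsilon$ and $s=t/\gamma$. Then $s$ ranges over $[0,\infty)$ and $\gamma=(1+s/\varepsilon)^{-1}$. Completing the square in the kernel of $U(t)$ gives
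\[
U(t)\big[e^{-ix^2/4\varepsilon}f\big](x)=\gamma^{-1/2}e^{-ix^2/(4\varepsilon\gamma)}(U(s)f)(x/\gamma).
\]
Define $w$ by $u(t,x)=\gamma^{-1/2}e^{-ix^2/(4\varepsilon\gamma)}w(s,x/\gamma)$. Then
\begin{equation}\label{lens}
iw_s+w_{yy}+\sigma\gamma|w|^2w=0,\qquad v(t)=e^{-ix^2/4\varepsilon}U(-s)w(s).
\end{equation}
The function $\Theta(s)=\int_0^s\gamma\,ds'=\varepsilon\log(1+s/\varepsilon)$ takes every positive value.

Let $\epsilon_1,\dots,\epsilon_n\in\{\pm1\}$ be Rudin--Shapiro signs \cite{Ru}, so that $\|\sum_k\epsilon_ke^{iky}\|_{L^\infty}\le C\sqrt n$. Put $\beta=n^{-3/4}$. Let $c_k=\beta$ if $\epsilon_k=1$, and $c_k=-\beta(1+1/n)$ if $\epsilon_k=-1$. Then $\|\sum_kc_ke^{iky}\|_{L^\infty}\le Cn^{-1/4}$. Fix $n$ so large that this is less than $\varepsilon$ and $n^{1/4}>2/\varepsilon$. Define
\[
a_k(s,Y)=c_ke^{-Y^2}\exp\Big\{i\sigma\Big(2\sum_jc_j^2-c_k^2\Big)e^{-2Y^2}\Theta(s)\Big\},
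\]
so that
\begin{equation}\label{res}
i\pa_sa_k+\sigma\gamma\Big(2\sum_j|a_j|^2-|a_k|^2\Big)a_k=0.
\end{equation}
Choose $s_1$ with $\beta^2((1+1/n)^2-1)\Theta(s_1)=\pi$. All the numbers $a_k(s_1,0)$ then have the same argument, and so
\begin{equation}\label{align}
\Big|\sum_ka_k(s_1,0)\Big|\ge n\beta>2/\varepsilon.
\end{equation}

For large $\Lambda$ let
\[
w_0(s,y)=\sum_ka_k(s,y/\Lambda^2)e^{i(k\Lambda y-k^2\Lambda^2s)}.
\]
We take $\phi=e^{-ix^2/4\varepsilon}w_0(0)$, so that $\phi\in\Sch$ and $\|\phi\|_{L^\infty}<\varepsilon$. Below, $O(\cdot)$ refers to the norm of the Wiener algebra $\F L^1$, uniformly on $[0,s_1]$, with constants independent of $\Lambda$. This norm is invariant under dilations, modulations and $U(s)$.

For smooth $\Sch$-valued $b$ and fixed integers $k,\nu$,
\begin{equation}\label{wkb}
(i\pa_s+\pa_y^2)\big[b(s,y/\Lambda^2)e^{i(k\Lambda y-\nu\Lambda^2s)}\big]=\big[(\nu-k^2)\Lambda^2b+i\pa_sb\big]e^{i(k\Lambda y-\nu\Lambda^2s)}+O(\Lambda^{-1}).
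\end{equation}
The term $a_{k_1}\bar a_{k_2}a_{k_3}$ of $|w_0|^2w_0$ has this form, with $k=k_1-k_2+k_3$ and $k^2-\nu=2(k_1-k_2)(k_3-k_2)$. By \eqref{res} and \eqref{wkb}, the terms with $\nu=k^2$ cancel $(i\pa_s+\pa_y^2)w_0$ up to $O(\Lambda^{-1})$. For each of the finitely many other terms we add to $w_0$ the corrector
\[
\frac{\sigma\gamma\,a_{k_1}\bar a_{k_2}a_{k_3}}{(k^2-\nu)\Lambda^2}\,e^{i(k\Lambda y-\nu\Lambda^2s)}.
\]
By \eqref{wkb}, the resulting function $w_0+O(\Lambda^{-2})$ solves the equation in \eqref{lens} up to an error $O(\Lambda^{-1})$. It is bounded in $\F L^1$ uniformly in $\Lambda$. Duhamel's formula, Gronwall's inequality in this algebra and a continuity argument give $w=w_0+O(\Lambda^{-1})$ on $[0,s_1]$.

For $\xi=k\Lambda+\eta/\Lambda^2$ we have $|e^{is_1(\xi^2-k^2\Lambda^2)}-1|\le C\jb\eta^2/\Lambda$. Therefore
\[
U(-s_1)w(s_1)=\sum_ka_k(s_1,y/\Lambda^2)e^{ik\Lambda y}+O(\Lambda^{-1}).
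\]
Let $t<\varepsilon$ be the time corresponding to $s_1$. By \eqref{lens} and \eqref{align}, $|v(t,0)|>1/\varepsilon$ when $\Lambda$ is large. \qed

\subsection{Proof of Theorem \ref{ill} for $p=1$}
The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves the $L^1$ norms of $\phi$ and of $v$. So we may disregard the condition $t<\varepsilon$.

Let $\hat\psi(\xi)=e^{-\xi^2}$. For small $\delta>0$ let $u^\delta$ be the solution with data $\delta\psi$, and put $f=\widehat{v^\delta}$. The local theory in $H^1$ gives $\|u^\delta(t)\|_{L^\infty}\lesssim\delta$ on $[0,1]$. The operator $\mathcal J=U(t)xU(-t)$ satisfies $\mathcal J(|u|^2u)=2|u|^2\mathcal Ju-u^2\overline{\mathcal Ju}$. Hence $\|\pa_tf\|_{H^1}\lesssim\delta^2\|f\|_{H^1}$ on $[0,1]$, and
\[
\|f(1)-\delta\hat\psi\|_{H^1}\lesssim\delta^3.
\]
For $t\ge1$ we use \eqref{MDFM} in the form
\[
\pa_tf=\frac{i\sigma}{2t}\,U\big(\tfrac1{4t}\big)\Big[\big|U\big(-\tfrac1{4t}\big)f\big|^2U\big(-\tfrac1{4t}\big)f\Big].
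\]
Fix $K>0$ and put $t_\delta=e^{2K/\delta^2}$. On $[1,t_\delta]$ the function
\[
f_0(t)=\delta\hat\psi\exp\Big(\frac{i\sigma}2\delta^2\hat\psi^2\log t\Big)
\]
satisfies $\|f_0\|_{H^3}\le C_K\delta$. The operators $U(\pm\frac1{4t})-1$ map $H^3$ to $H^1$ with norm at most $1/t$. So $f_0$ solves the equation for $f$ up to an error of $H^1$ norm at most $C_K\delta^3t^{-2}$. As long as $e(t)=\|f-f_0\|_{H^1}\le\delta$, we thus have
\[
e(t)\le C_K\delta^3+C_K\delta^2\int_1^te(t')\frac{dt'}{t'}.
\]
For small $\delta$, Gronwall's inequality and continuity give $e(t_\delta)\le C'_K\delta^3$. Since $\F^{-1}H^1\hookrightarrow L^1$,
\[
\delta^{-1}v^\delta(t_\delta)\to\Psi_K=\F^{-1}\big(\hat\psi e^{i\sigma K\hat\psi^2}\big)\quad\text{in }L^1\text{ as }\delta\to0.
\]

The second derivative of $\hat\psi^2$ vanishes only at $\pm1/2$. By van der Corput's lemma on compact intervals avoiding these points, $\|\Psi_K\|_{L^\infty}\to0$ as $K\to\infty$. Hence $\|\Psi_K\|_{L^1}\ge\|\psi\|_{L^2}^2/\|\Psi_K\|_{L^\infty}\to\infty$. We can therefore choose $K$, then $\delta$, and then an integer $n$, so that
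\[
n\|\delta\psi\|_{L^1}<\varepsilon,\qquad n\|v^\delta(t_\delta)\|_{L^1}>2/\varepsilon.
\]

Finally, let $u_L$ be the solution with data $\phi_L=\sum_{j=1}^n\delta\psi(\cdot-jL)$. Then $\|\phi_L\|_{L^1}<\varepsilon$. By conservation of mass and energy, $u_L$ is bounded in $L^\infty_tH^1_x$ uniformly in $L$. Fix $j$ and let $L\to\infty$. By local compactness, a subsequence of $u_L(t,\cdot+jL)$ converges locally uniformly, and weakly in $H^1$ for each $t$, to a solution in $L^\infty_tH^1_x$ with data $\delta\psi$. Solutions in this class are unique, so the whole family converges to $u^\delta$. It follows that $v_L(t_\delta,\cdot+jL)\to v^\delta(t_\delta)$ weakly in $H^1$, and hence locally uniformly. Therefore
\[
\liminf_{L\to\infty}\|v_L(t_\delta)\|_{L^1}\ge n\|v^\delta(t_\delta)\|_{L^1}>2/\varepsilon,
\]
and $\phi=\phi_L$ with $L$ large has the required properties. \qed

\subsection{Proof of Corollary \ref{reg}}
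By a theorem of Miyachi \cite{Mi}, for $1<p<\infty$ the function $\jb\xi^se^{-i\xi^2}$ is a Fourier multiplier on $L^p(\R)$ if and only if $s\le-|1-2/p|$.

For such $s$, scaling and the Mikhlin theorem show that $U(t):L^p\to H^{s,p}$ is bounded uniformly in $t\in[0,T]$. By density it is strongly continuous in $t$. Since $u(t)=U(t)v(t)$, the Lipschitz bound follows from \eqref{Lip}.

Conversely, suppose that the map is Lipschitz. Let $\phi\in\Sch$, and let $u^\delta$ be the solution with data $\delta\phi$. By Proposition \ref{tri} and \eqref{Lip}, $\delta^{-1}u^\delta(T)\to U(T)\phi$ in $\Sch'$ as $\delta\to0$. Hence $\|U(T)\phi\|_{H^{s,p}}\le C\|\phi\|_{L^p}$. After rescaling, Miyachi's theorem gives $s\le-|1-2/p|$. \qed

\end{document}
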